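\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\def\de{\mathrm d}

\begin{document}

\title{Anomalous pseudogap of two level systems in soft anharmonic mean field spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-linear excitations of the KHGPS model, a mean field glass of soft anharmonic spins, at zero temperature. Its double wells were predicted to have a linear pseudogap, like the spins of the Sherrington-Kirkpatrick model. We prove that the replica equations have no such solution when single and double wells coexist, and we find the correct behavior, with matching upper and lower bounds, in the phase beyond the $\omega^4$ transition. The Parisi function diverges with exponent $5/8$ instead of $1/2$. Double wells of any fixed depth have a stretched exponential gap. The fraction of spins forming a two level system with splitting below $\Delta$ is of order $\Delta^{6/5}$ instead of $\Delta^2$. Marginal stability is therefore carried by vanishingly shallow double wells, which are far more numerous at low energy than was thought.
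\end{abstract}

\maketitle

\paragraph*{Introduction ---}
A microscopic theory of cold amorphous solids has to account for two families of excitations. The first consists of quasi localized vibrations, with density of states $D(\omega)\sim\omega^4$ \cite{LDB16}. The second consists of two level systems (TLS), which are held responsible for the excess specific heat \cite{ZP71,AHV72}. Their density is usually postulated to be nearly flat at small energy. Interactions, however, deplete soft excitations \cite{MW15}, and one would like to compute how many survive.

The KHGPS model \cite{Rainone21,BLRUZ21}, which builds on Refs.~\cite{KH97,GPS03}, allows one to ask this question precisely. It has a zero temperature transition at which the spectrum is quartic and the effective potential of the softest spins turns into a double well \cite{BLRUZ21}. Folena and Urbani \cite{FU21} described the phase beyond this transition by full replica symmetry breaking (fullRSB). They concluded that, at every stiffness for which double wells exist, the density of cavity fields vanishes linearly at the origin. This would reproduce the Sherrington-Kirkpatrick (SK) model \cite{SD84,Pankov06}, and it gives a linear pseudogap of TLS. Later work has addressed the field theory of the transition \cite{Urbani22}, the quantum model \cite{Maimbourg24}, the barriers of quenched minima \cite{SLB26} and the universality of the quartic spectrum \cite{PLD26}. The last of these papers notes that a complete solution of the glass phase is still missing. To our knowledge the linear pseudogap remains the only prediction for the TLS of the classical ground state.

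Here we show that this prediction is incorrect, and we replace it. The model contains double wells of every depth down to zero. The shallow ones alone saturate the marginality condition, and in doing so they expel the deep ones from the vicinity of degeneracy. This leads to new exponents. We start from the zero temperature replica equations, which we take as the description of the ground state, as in Ref.~\cite{FU21}. All the bounds that we state for their solutions are proved, with no scaling ansatz.

\paragraph*{The model and its phase diagram ---}
The Hamiltonian of $N\to\infty$ real spins is
\begin{equation}
{\cal H}=-\frac{J}{\sqrt N}\sum_{i<j}J_{ij}y_iy_j+\sum_i\left[v_{k_i}(y_i)-Hy_i\right],
\qquad v_b(y)=\frac b2y^2+\frac{y^4}{24}.
\end{equation}
The $J_{ij}$ are independent standard Gaussians, $H>0$, and the stiffnesses $k_i$ are independent and uniform in $[k_{\min},k_{\max}]$, with $k_{\min}>0$.

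In the mean field solution, a spin of stiffness $k$ sits at the minimum of $v_{k-\kappa}(y)-hy$. Here $h$ is the cavity field and $\kappa=J^2\chi$, with $\chi$ the susceptibility inside a state. We write
\begin{equation}
f_b(h)=\max_y\,[hy-v_b(y)],\qquad y_b(h)=f_b'(h)\quad(h\neq0),
\end{equation}
and omit the index when $b=k-\kappa$. For $k<\kappa$ the function $y(h)$ jumps at $h=0$ from $-a$ to $a$, where
\begin{equation}
a=\sqrt{6(\kappa-k)}.
\end{equation}
The potential then has two wells whenever $|h|<a^3/(9\sqrt3)$. We call the energy difference between the wells the splitting. The harmonic part of the replicon is
\begin{equation}
\Lambda=1-J^2\,\E\,y'(h)^2,
\end{equation}
where the average is over $k$ and $h$, and the jump is not included in $y'$.

The replica symmetric phase can end in two ways \cite{BLRUZ21}. At small $H$, $\Lambda$ vanishes while $\kappa<k_{\min}$, and $D(\omega)\sim\omega^2$. At large $H$, $\kappa$ reaches $k_{\min}$ while $\Lambda>0$, and $D(\omega)\sim\omega^4$. We are concerned with the phase beyond this second line, where
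\begin{equation}
k_{\min}<\kappa\le k_{\max},\qquad \Lambda>0 .
\label{regime}
\end{equation}
This is the regime considered in Ref.~\cite{FU21}, whose Eq.~(B2) is the condition $\Lambda>0$. In Appendix~\ref{app:range} we verify Eq.~\eqref{regime} at large $H$, and we show that $\Lambda$ stays positive just beyond the whole $\omega^4$ line if the order parameters are continuous there.

\paragraph*{The replica approach ---}
Let $q_d$ be the self overlap and $L=J^2q_d$. We label the levels of the hierarchy by $\tau=J^2(q_d-q)\in[0,L]$, so that $\tau\to0$ describes the closest states. As $\beta\to\infty$, $\beta x(q)$ becomes a nonnegative, nonincreasing, integrable function $\gamma(\tau)$, which we take to be left continuous. For each $k$ the Parisi equation \cite{MPV87} reads
\begin{equation}
\partial_\tau\Phi=\tfrac12\Phi''+\tfrac12\gamma(\tau)\,\Phi'^2,\qquad \Phi(0,h)=f(h),
\label{parisi}
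\end{equation}
where primes are derivatives in $h$. We set $m=\Phi'$. The field distribution is generated by a diffusion that starts from $X_L=H$ and runs toward $\tau=0$:
\begin{equation}
X_\sigma=X_\tau+\int_\sigma^\tau\gamma(s)\,m(s,X_s)\,\de s+B,\qquad \sigma<\tau .
\label{process}
\end{equation}
Here $B$ is a Brownian increment of variance $\tau-\sigma$. The cavity field is $h=X_0$, and its law at given $k$ is the $P(1,h|k)$ of Ref.~\cite{FU21}. The process $M_\tau=m(\tau,X_\tau)$ is a martingale that ends at the spin value $M_0=y(X_0)$. Define
\begin{equation}
Q(\tau)=J^2\,\E(M_0-M_\tau)^2,\qquad G(\tau)=\int_0^\tau[s-Q(s)]\,\de s .
\end{equation}
The function $Q$ is nondecreasing, and $Q'(\tau)=J^2\E\,m'(\tau,X_\tau)^2$.

Minus the ground state energy per spin is obtained from
\begin{equation}
\E\,\Phi(L,H)-\frac1{2J^2}\Big[\kappa L+\int_0^L(L-\tau)\gamma(\tau)\,\de\tau\Big]
\end{equation}
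by minimizing over $\kappa,\gamma$ and maximizing over $q_d$. For bounded soft spins, formulas of this type are theorems \cite{JS17,CP17}. By a \emph{solution} we mean a triple $(q_d,\chi,\gamma)$ that satisfies the corresponding optimality conditions,
\begin{equation}
q_d=\E M_0^2,\qquad \chi=\E\,y'(X_0),\qquad G\ge0\ \text{on }[0,L],\qquad G=0\ \text{on }S,
\label{saddle}
\end{equation}
where $S\subset(0,L]$ is the support of the measure $-\de\gamma$, with $\gamma(L^+)=0$. At every $\tau\in S$ with $\tau<L$, the function $G$ has a minimum, so that
\begin{equation}
Q(\tau)=\tau,\qquad Q'(\tau)\le1 .
\label{contact}
\end{equation}
For a continuous fullRSB solution, $Q(\tau)=\tau$ on an interval, and $Q'=1$ is the marginality of the replicon. We do not need to assume that the solution is of this form.

\paragraph*{The pseudogap of the glass phase ---}
Let ${\cal N}(\Delta)$ be the fraction of spins whose potential has two wells with splitting at most $\Delta$. We write $A\asymp A'$ if the ratio is bounded above and below by positive constants. Our result is the following.

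\begin{theorem}
Consider any solution with $k_{\min}<\kappa\le k_{\max}$.

(i) For every $k<\kappa$ and every $n$, one has $\P(|h|\le\epsilon\,|\,k)=O(\epsilon^n)$ as $\epsilon\to0$.

(ii) If moreover $\Lambda>0$, then for all small $\tau$, $\epsilon$ and $\Delta$,
\begin{gather}
\gamma(\tau)\asymp\tau^{-5/8},\label{main_gamma}\\
c\,\epsilon\,e^{-C\xi^{2/3}}\le\P(|h|\le\epsilon\,|\,k)\le C\,\epsilon\,e^{-c\,\xi^{2/3}},
\qquad \xi=\frac{(\kappa-k)^2}{\epsilon},\label{main_field}\\
{\cal N}(\Delta)\asymp\Delta^{6/5}.\label{main_tls}
\end{gather}
The constants $c,C>0$ are uniform in $k\in[k_{\min},\kappa]$.
\end{theorem}

Part (i) excludes a linear pseudogap, and any other power law, at every $k<\kappa$. Part (ii) gives the true behavior. Integrating Eq.~\eqref{main_field} over $k<\kappa$ gives a probability of order $\epsilon^{3/2}$. Thus the double wells taken together have a square root pseudogap of cavity fields, and Eq.~\eqref{main_tls} says that their density in energy is $\Delta^{1/5}$, both in the integrated sense. The TLS counted by ${\cal N}(\Delta)$ typically have $a\asymp\Delta^{1/5}$. Their barriers are of order $\Delta^{4/5}\gg\Delta$, so the two wells are sharply defined. At $k=\kappa$, Eq.~\eqref{main_field} gives $\P(|h|\le\epsilon|k)\asymp\epsilon$, which is the integrated form of the positivity assumed in Ref.~\cite{FU21} for the harmonic spectrum.

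The exponents can be understood by a short heuristic argument. In Eq.~\eqref{process}, a double well is pushed away from $h=0$ with velocity $a\gamma$. At the scale $\tau$ this beats diffusion unless $a\lesssim a_*=1/(\gamma\sqrt\tau)$. A spin with $a\lesssim a_*$ can still change sign with probability of order $\sqrt\tau$, and then it contributes $a^2$ to $Q$. Since $|\de k|=a\,\de a/3$, the condition $Q(\tau)=\tau$ becomes
\begin{equation}
\tau\simeq(1-\Lambda)\,\tau+{\rm const}\times a_*^4\sqrt\tau .
\label{balance}
\end{equation}
Hence $a_*\sim\tau^{1/8}$ and $\gamma\sim\tau^{-5/8}$. The relevant splitting is $\Delta\sim a_*\sqrt\tau\sim\tau^{5/8}$, and the number of such spins is $a_*^2\sqrt\tau\sim\tau^{3/4}\sim\Delta^{6/5}$.

This also shows where the argument of Ref.~\cite{FU21} fails. That argument correctly requires the double wells to make a finite contribution to the replicon. In the SK model all spins have the same jump, and this requirement leads to a linear pseudogap and to $\gamma\sim\tau^{-1/2}$ \cite{Pankov06}. Here the finite contribution comes from a window $\kappa-k\sim\tau^{1/4}$ that shrinks to zero. No fixed stiffness contributes to it in the limit.

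The proof makes Eq.~\eqref{balance} into two inequalities. Appendix~\ref{app:basic} bounds the depletion caused by the drift. Appendix~\ref{app:var} separates the harmonic part of $Q$ from the jumps, with no prior information on how fast $\gamma$ diverges. Appendix~\ref{app:upper} shows that if $\gamma$ were too large, the jumps could not supply the amount $\Lambda\tau$. Appendix~\ref{app:lower} shows that if $\gamma$ were too small, they would violate $G\ge0$. Appendix~\ref{app:tls} deduces Eqs.~\eqref{main_field} and \eqref{main_tls}.

\paragraph*{Discussion ---}
We have found that the glass phase of the KHGPS model is not in the SK universality class. The two models share an infinite hierarchy of states at zero temperature, which for SK has been established in Refs.~\cite{ACZ20,Chen26}, but the end of the hierarchy has different exponents. The proof of the Theorem uses only that the density of stiffnesses is bounded, compactly supported, and bounded below just to the left of $\kappa$. The exponents therefore do not depend on its shape. The idea that weakly coupled TLS open a strong gap for strongly coupled ones appears in the two-TLS model of Refs.~\cite{SS13,CGBS13}, where two populations are postulated. Here a continuum of couplings is generated by the interactions.

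Two heuristic remarks help to interpret Eq.~\eqref{main_tls}. First, the softest TLS of a sample should have $\Delta\sim N^{-5/6}$. Two such TLS interact with energy $a^2N^{-1/2}\sim N^{-5/6}$, so our exponent saturates the pair stability criterion of Palmer and Pond \cite{PP79}. Second, independent TLS distributed as in Eq.~\eqref{main_tls} have a Schottky specific heat of order $T^{6/5}$. This is much closer to the nearly linear law of real glasses than the $T^2$ implied by a linear pseudogap. We have not derived it from the finite temperature or quantum equations.

Several questions remain. We have not proved the replica description itself, including the existence of a solution of Eq.~\eqref{saddle}. We have obtained exponents but not amplitudes. If solutions with $\Lambda=0$ exist, only part (i) applies to them. Finally, for $\kappa>k_{\max}$ the shallow double wells disappear and a different analysis is needed.

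\appendix

\section{Basic estimates and depletion}\label{app:basic}

Constants $c,C$ may depend on the solution and may change from line to line. They never depend on $k$, $\tau$, $\epsilon$ or $\Delta$. We set $a=0$ for $k\ge\kappa$.

For $h>0$, $y_b(h)$ is the positive root of $by+y^3/6=h$. It is increasing and concave, and $y_b(0^+)^2=6\max(-b,0)$. Setting $r_b=y_b-y_b(0^+)$, the cubic equation gives
\begin{equation}
\frac1{y_b'}=\frac h{y_b}+\frac{y_b^2}3\ge\max\{c\,h^{2/3},|b|\},\qquad
r_b(h)\le\min\{(6h)^{1/3},h/|b|\}.
\label{single}
\end{equation}
Also $\int y_b'^2\,\de h\le C|b|^{-1/2}$, by changing variable to $y$. Together with the scaling $y_{\lambda^2b}(\lambda^3h)=\lambda y_b(h)$, these bounds give
\begin{equation}
\int_{\mathbb R}\de b\int_{|h|<\delta}y_b'(h)^2\,\de h=C\delta^{1/3},\qquad
\int_{\mathbb R}\de b\;r_b(h)^2\le Ch^{4/3}.
\label{integrals}
\end{equation}
Let $\Gamma(\tau)=\int_0^\tau\gamma$. A hat denotes a quantity evaluated at $b=k-\kappa-\Gamma(\tau)$, at the level $\tau$ under consideration. Thus we write $\hat v,\hat f,\hat y,\hat r$, and
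\begin{equation}
\hat a=\hat y(0^+)\le a+\sqrt{6\Gamma(\tau)}.
\end{equation}

We use the standard theory of Eq.~\eqref{parisi} \cite{AC15,AC17}. The solution is even, convex, and smooth in $h$ for $\tau>0$, and
\begin{equation}
\Phi(\tau,h)=\sup_u\E\Big[f\Big(h+B+\int_0^\tau\gamma u\,\de s\Big)-\frac12\int_0^\tau\gamma u^2\,\de s\Big].
\label{control}
\end{equation}
The supremum is over adapted controls and is attained at $u=M$. This theory is usually stated for Lipschitz $f$. Our case follows by restricting $|y|\le R$ and letting $R\to\infty$, since the sublinear bound in Lemma~\ref{lem:basic}(a) is uniform in $R$. The same bound gives finite moments of $X$ and $M$.

\begin{lemma}\label{lem:basic}
(a) On $h>0$, $m(\tau,h)$ is nonnegative, nondecreasing and concave, and $m\le\hat y$.

(b) Suppose that $\gamma\ge g>0$ on $(\sigma,\tau)$ and that $g\,m(\sigma,h)\ge p\tanh(ph)$ for $h>0$. Then $g\,m(\tau,h)\ge p\tanh(ph)$ for $h>0$.

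(c) For $\tau\le L/2$, the density of $X_\tau$ given $k$ is bounded by a constant $\bar\rho$.

(d) Replacing the drift in Eq.~\eqref{process} by an odd drift that is smaller on $h>0$ makes $|X|$ stochastically smaller.
\end{lemma}

\begin{proof}
On the half line, $m$ solves $\partial_\tau m=\frac12m''+\gamma mm'$ with $m(\tau,0)=0$. Its second derivative solves
\[
\partial_\tau m''=\tfrac12(m'')''+\gamma m(m'')'+3\gamma m'm''
\]
and vanishes at $h=0$. Approximating $y$ by smooth odd functions that are concave on $h>0$, the maximum principle gives $m''\le0$. The function $\hat y$ satisfies $\partial_\tau\hat y=\gamma\hat y\hat y'$ and $\hat y''\le0$, so it is a supersolution. This proves (a).

The function $u=(p/g)\tanh(ph)$ satisfies $\frac12u''+guu'=0$. It is therefore a subsolution when $\gamma\ge g$, which proves (b).

The density is bounded at $\tau=L/2$, uniformly in $k$. It then evolves by $-\partial_\tau\rho=\frac12\rho''-\gamma m\rho'-\gamma m'\rho$. Since $m'\ge0$, its supremum cannot grow. This proves (c).

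Finally, for an odd drift $|X|$ is a reflected diffusion, and (d) is the comparison theorem for such diffusions.
\end{proof}

\begin{lemma}\label{lem:deplete}
Let $0\le\sigma<\tau\le L/2$. Let $p(s)\ge0$ be bounded and nonincreasing on $(\sigma,\tau)$, with $\gamma(s)m(s,h)\ge p(s)\tanh(p(s)h)$ for $h>0$. Then
\begin{equation}
\P(|X_\sigma|\le\epsilon\,|\,k)\le2\bar\rho\,\epsilon\,\exp\Big(\epsilon\sup p-\frac12\int_\sigma^\tau p^2\,\de s\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(d) we may use the drift $p\tanh(ph)$. For constant $p$, its transition density from $h'$ to $h$ over a duration $t$ is
\[
\frac{e^{-(h-h')^2/2t}}{\sqrt{2\pi t}}\;\frac{\cosh ph}{\cosh ph'}\;e^{-p^2t/2}.
\]
A density bounded by $A\cosh(ph)$ thus evolves into one bounded by $Ae^{-p^2t/2}\cosh(ph)$. We start from the bound $\bar\rho$. If $p$ is a step function we can iterate, because $p$ increases as the process runs. In general we approximate $p$ from below by step functions.
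\end{proof}

Since $m(0,h)\ge a$ on $h>0$, Lemma~\ref{lem:basic}(b) allows the choice $p(s)=a\min\{\gamma(s),\gamma(\tau)\}$ on $(0,L/2)$. Hence, for any $0<\tau<L/2$,
\begin{equation}
\P(|h|\le\epsilon\,|\,k)\le2\bar\rho\,\epsilon\,\exp\Big(a\gamma(\tau)\epsilon-\frac{a^2}2K(\tau)\Big),
\qquad K(\tau)=\int_\tau^{L/2}\gamma^2\,\de s .
\label{deplete}
\end{equation}

\section{Harmonic fluctuations and jumps}\label{app:var}

Fix $k$. Let $\E_h$ and $\P_h$ refer to the process restarted from $X_\sigma=h$, and let $B$ be its total Brownian increment. Let $V(\sigma,h)$ be the variance of $M_0$ under $\P_h$. It is even in $h$, and $Q(\sigma)=J^2\E\,V(\sigma,X_\sigma)$.

\begin{lemma}\label{lem:var}
With hats taken at level $\sigma$, one has $\hat f(h)\le\Phi(\sigma,h)\le\E\hat f(h+B)$. For $h>0$,
\begin{equation}
V(\sigma,h)\le64\,\sigma\,\hat y'(h)^2+18\,\hat y(h)^2e^{-h^2/2\sigma}.
\label{var}
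\end{equation}
\end{lemma}

\begin{proof}
In Eq.~\eqref{control} take a constant control $u$ and use $f(x)\ge xu-v(u)$. This gives $\Phi\ge hu-\hat v(u)$ for every $u$, so $\Phi\ge\hat f$.

For the optimal control, we use $f(X_0)=X_0M_0-v(M_0)$ and $\E_h[M_0M_s]=\E_hM_s^2\le\E_hM_0^2$. These give
\begin{equation}
\Phi=\E_h[(h+B)M_0-v(M_0)]+\frac12\int_0^\sigma\gamma\,\E_hM_s^2\,\de s\le\E_h[(h+B)M_0-\hat v(M_0)].
\label{relax}
\end{equation}
The right side is at most $\E\hat f(h+B)$, which proves the upper bound on $\Phi$.

Now write $\hat y=\hat y(h)$ and factor the quartic polynomial
\begin{equation}
U(x)=\hat f(h)-hx+\hat v(x)=(x-\hat y)^2\Big[\frac{(x+\hat y)^2}{24}+\frac h{2\hat y}\Big]\ge0 .
\end{equation}
Put $W=\E_h(M_0-\hat y)^2\ge V$. From $\Phi\ge\hat f$ and Eq.~\eqref{relax},
\[
\E_hU(M_0)\le\E_h[BM_0]\le\sqrt{\sigma W}.
\]
Outside the interval $-2\hat y<x<0$, Eq.~\eqref{single} gives $(x-\hat y)^2\le8\hat y'U(x)$. Inside it, $(x-\hat y)^2\le9\hat y^2$. Therefore
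\[
W\le8\hat y'\sqrt{\sigma W}+9\hat y^2\,\P_h(M_0<0).
\]
The event $M_0<0$ requires $X$ to reach zero against the drift, so its probability is at most $e^{-h^2/2\sigma}$. Using $8\hat y'\sqrt{\sigma W}\le W/2+32\sigma\hat y'^2$ gives Eq.~\eqref{var}.
\end{proof}

\begin{lemma}\label{lem:split}
As $\sigma\to0$,
\begin{equation}
Q(\sigma)\le(1-\Lambda+o(1))\,\sigma+36J^2\,\Sigma(\sigma),\qquad
\Sigma(\sigma)=\E\big[\hat a^2e^{-X_\sigma^2/2\sigma}\big].
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\limsup_{\sigma\to0}V(\sigma,h_\sigma)/\sigma\le y'(h)^2\qquad\text{if }h_\sigma\to h>0 .
\label{pointwise}
\end{equation}
Take $0<\eta<h$. The function $\tilde y(x)=y(\max\{x,h-\eta\})$ has Lipschitz constant $y'(h-\eta)$. By Eq.~\eqref{process}, the standard deviation of $X_0$ is at most $\sqrt\sigma+\Gamma(\sigma)\sqrt V$. We have $M_0=\tilde y(X_0)$ unless $X_0<h-\eta$, an event of probability at most $e^{-\eta^2/8\sigma}$ for small $\sigma$. Since fourth moments are bounded,
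\[
\sqrt V\le y'(h-\eta)\big[\sqrt\sigma+\Gamma(\sigma)\sqrt V\big]+o(\sqrt\sigma).
\]
As $\Gamma(\sigma)\to0$ and $\eta$ is arbitrary, Eq.~\eqref{pointwise} follows.

Now fix $\delta>0$. On $|X_\sigma|\ge\delta$, the ratio $V/\sigma$ is bounded, by Eqs.~\eqref{var} and \eqref{single}. Moreover $X_\sigma\to X_0\ne0$ almost surely. By the reverse Fatou lemma, this region contributes at most $(1-\Lambda+o(1))\sigma$ to $Q$.

On $|X_\sigma|<\delta$ we use Eq.~\eqref{var} with $\hat y^2\le2\hat a^2+2\hat r^2$. The joint density of $(k,X_\sigma)$ is bounded, so Eq.~\eqref{integrals} bounds this contribution by $C\sigma\delta^{1/3}+C\sigma^{7/6}+36J^2\Sigma$. Letting $\delta\to0$ after $\sigma\to0$ completes the proof.
\end{proof}

\section{Upper bound on the Parisi function}\label{app:upper}

Assume $\Lambda>0$. Take a small $\tau\in S$ and set $g=\gamma(\tau)$, $\eta=\Lambda/4$ and $\sigma=(1-\eta)\tau$.

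We first bound $\Sigma(\sigma)$ from below. Since $G(\tau)=0$, $Q(\tau)=\tau$ and $Q$ is nondecreasing,
\[
0\le G((1-2\eta)\tau)=\int_{(1-2\eta)\tau}^\tau[Q(s)-s]\,\de s\le\eta\tau\,[Q(\sigma)+\tau]-2\eta(1-\eta)\tau^2 .
\]
Thus $Q(\sigma)\ge(1-\Lambda/2)\tau$, and Lemma~\ref{lem:split} gives
\begin{equation}
\Sigma(\sigma)\ge c\,\tau .
\label{sigma_low}
\end{equation}

We next bound $\Sigma(\sigma)$ from above. Let $F=\hat f-\hat f(0)$ and $x=3\sqrt\sigma$. Convexity of $\hat f$ and concavity of $\hat y$ give $F(h)\le F(x)\max\{|h|/x,h^2/x^2\}$. Hence $\E F(B)\le(\frac13+\frac19)F(x)\le F(x)/2$. By convexity of $\Phi$ and Lemma~\ref{lem:var},
\[
m(\sigma,x)\ge\frac{\Phi(\sigma,x)-\Phi(\sigma,0)}x\ge\frac{F(x)-\E F(B)}x\ge\frac{\hat a}2 .
\]
By Lemma~\ref{lem:basic}(a), it follows that $m(\sigma,h)\ge\frac12\hat a\min\{1,h/x\}$ for $h>0$. Put
\[
z=g\hat a\sqrt\sigma,\qquad p=\frac{\min\{z,\sqrt z\}}{3\sqrt\sigma}.
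\]
Then $p\tanh(ph)\le\min\{p,p^2h\}\le g\,m(\sigma,h)$. By Lemma~\ref{lem:basic}(b), Lemma~\ref{lem:deplete} applies on $(\sigma,\tau)$ with this constant $p$. It gives
\[
\P(|X_\sigma|\le\epsilon\,|\,k)\le2\bar\rho\,\epsilon\,e^{-\eta\sigma p^2/4}\qquad\text{for }\epsilon\le\eta\sigma p/4 .
\]
For larger $\epsilon$ we use the bound $2\bar\rho\epsilon$. Then
\[
\E\big[e^{-X_\sigma^2/2\sigma}\,\big|\,k\big]
=\int_0^\infty\P(|X_\sigma|\le\epsilon\,|\,k)\,\frac\epsilon\sigma\,e^{-\epsilon^2/2\sigma}\,\de\epsilon
\le C\sqrt\sigma\,e^{-c\sigma p^2}.
\]
Since $|\de k|=\hat a\,\de\hat a/3$ where $\hat a>0$, we obtain
\begin{equation}
\Sigma(\sigma)\le C\sqrt\sigma\int_0^\infty\hat a^3e^{-c\min\{z^2,z\}}\,\de\hat a=\frac{C}{g^4\sigma^{3/2}} .
\end{equation}
Comparison with Eq.~\eqref{sigma_low} gives $g^4\le C\tau^{-5/2}$ for all $\tau\in S$ below some $\tau_0$.

For a general $\tau$, either $\gamma(\tau)=0$ or $\gamma(\tau)=\gamma(\tau')$, where $\tau'$ is the smallest point of $S$ in $[\tau,L]$. If $\tau'\ge\tau_0$ this value is at most $\gamma(\tau_0)$. Hence there is a constant $A$ such that
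\begin{equation}
\gamma(\tau)\le A\,\tau^{-5/8}\qquad\text{on }(0,L].
\label{upper}
\end{equation}

\section{Lower bounds on the Parisi function}\label{app:lower}

Let ${\cal A}_\tau$ be the event that $|X_\tau|\le\sqrt\tau$ and that $X$ vanishes somewhere in $[\tau,2\tau]$. Define
\begin{equation}
w_a(s)=\gamma(s)\big[a+\sqrt{\Gamma(s)}+s^{1/6}\big],\qquad
I_a(\tau)=\int_\tau^L\Big[\frac{w_a(s)}{\sqrt{s-\tau}}+w_a(s)^2\Big]\de s .
\end{equation}

\begin{lemma}\label{lem:survive}
For any solution and all small $\tau$, $\P({\cal A}_\tau|k)\ge c\sqrt\tau\,e^{-CI_a(\tau)}$.
\end{lemma}

\begin{proof}
Let $\P_0$ be the law of the process without drift. By Girsanov's theorem, $\P({\cal A}_\tau|k)=\E_0[e^Y;{\cal A}_\tau]$. Here
\[
Y=\int\gamma m\,\de X-\frac12\int\gamma^2m^2\,\de s,
\]
with the integrals running along the path from level $L$ to level $\tau$.

Condition on $X_\tau=x$ with $|x|\le\sqrt\tau$. Under $\P_0$ the path is then a Brownian bridge, with drift $(x-X_s)/(s-\tau)$. In $L^2$ norm this drift is at most $C/\sqrt{s-\tau}$, and $X_s$ is at most $C\sqrt s$. Lemma~\ref{lem:basic}(a) and Eq.~\eqref{single} give $|m|\le\hat a+(6|X_s|)^{1/3}$, so $\gamma m$ has $L^2$ norm at most $Cw_a(s)$. The Cauchy-Schwarz inequality and the It\^o isometry now give
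\[
\E_0\big[\,|Y|\ \big|\ X_\tau=x\big]\le C(1+I_a).
\]

Under the bridge, $X_{2\tau}-x$ is Gaussian with mean $O(\tau)$ and variance of order $\tau$. So ${\cal A}_\tau$ has conditional probability at least $c$. It follows that $\P_0({\cal A}_\tau)\ge c\sqrt\tau$ and $\E_0[\,|Y|\,|{\cal A}_\tau]\le C(1+I_a)$. Jensen's inequality under $\P_0(\cdot|{\cal A}_\tau)$ concludes the proof.
\end{proof}

When $X$ vanishes, so does $M$, whereas $|M_0|\ge a$. Stopping the martingale at its first zero after level $2\tau$ therefore gives $Q(2\tau)\ge J^2\E[a^2;{\cal A}_\tau]$. On the other hand, $G(4\tau)\ge0$ and the monotonicity of $Q$ give $Q(2\tau)\le4\tau$.

If $k_{\min}<\kappa\le k_{\max}$, all values of $a$ from $0$ to $a_{\max}=\sqrt{6(\kappa-k_{\min})}$ are present, with weight proportional to $a\,\de a$. We keep only $a\le\delta$ and use that $I_a$ increases with $a$. This yields
\begin{equation}
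\delta^4\,e^{-CI_\delta(\tau)}\le C\sqrt\tau\qquad\text{for all }0<\delta\le a_{\max},
\label{key}
\end{equation}
with constants independent of $\delta$.

\emph{Proof of part (i).} Fix $\delta$, and write $K=K(\tau/2)$ and $\ell=\log(1/\tau)$. For $s$ below some $s_\delta\le L/2$ we have $w_\delta\le2\delta\gamma$. The range $s>s_\delta$ contributes at most a constant $C_\delta$ to $I_\delta$. Splitting at $s=2\tau$ and using Cauchy-Schwarz,
\[
\int_\tau^{s_\delta}\frac{\gamma(s)\,\de s}{\sqrt{s-\tau}}\le2\gamma(\tau)\sqrt\tau+\sqrt{K\log(L/\tau)}\le C\sqrt{K\ell}.
\]
Equation~\eqref{key} then gives $\ell\le C_\delta+C(\delta\sqrt{K\ell}+\delta^2K)$. Thus $\liminf K/\ell\ge c/\delta^2$. Since $\delta$ is arbitrary, $K(\tau)/\log(1/\tau)\to\infty$. Taking $\tau=\epsilon$ in Eq.~\eqref{deplete}, and using $\epsilon\gamma(\epsilon)\le\Gamma(L)$, proves part (i).

\emph{Proof of Eq.~\eqref{main_gamma}.} Assume $\Lambda>0$, so that Eq.~\eqref{upper} holds. Then $\sqrt{\Gamma(s)}\le Cs^{3/16}\le Cs^{1/6}$, and $w_a\le a\gamma+Cs^{-11/24}$. The last term makes a bounded contribution to $I_a$, because $11/24<1/2$.

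By the proof of part (i), $\gamma$ is unbounded. For small $\tau$ we can thus define $t\ge\tau$ by $\gamma(\tau)=At^{-5/8}$. For $s\ge\tau$ we have $\gamma(s)\le A\max\{t,s-\tau\}^{-5/8}$. Integration gives
\begin{equation}
I_a(\tau)\le C\big(1+a^2t^{-1/4}\big)\le C\big(1+a^2\tau^{-1/4}\big).
\label{Ibound}
\end{equation}
Choose $\delta=\min\{t^{1/8},a_{\max}\}$ in Eq.~\eqref{key}. Then $I_\delta$ is bounded, so $\delta^4\le C\sqrt\tau$. For small $\tau$ this forces $t\le C\tau$, that is, $\gamma(\tau)\ge c\tau^{-5/8}$. Together with Eq.~\eqref{upper}, this proves Eq.~\eqref{main_gamma}.

\section{Cavity fields and two level systems}\label{app:tls}

We assume Eq.~\eqref{regime}, and note that $\xi=a^4/(36\epsilon)$.

\emph{Upper bound in Eq.~\eqref{main_field}.} By Eq.~\eqref{main_gamma}, for small $\tau$ the exponent in Eq.~\eqref{deplete} is at most
\[
Aa\epsilon\,\tau^{-5/8}-2c_1a^2\tau^{-1/4}
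\]
for some $c_1>0$. Choose $\tau^{3/8}=A\epsilon/(c_1a)$. This expression then equals $-c_1a^2\tau^{-1/4}=-c\,\xi^{2/3}$. If the chosen $\tau$ is not small, then $\epsilon\ge ca$ and $\xi$ is bounded, so the bound $2\bar\rho\epsilon$ suffices. The upper bound thus holds for every $\epsilon>0$.

\emph{Lower bound in Eq.~\eqref{main_field}.} Put $z=a\tau^{-1/8}$. Lemma~\ref{lem:survive} and Eq.~\eqref{Ibound} give $\P({\cal A}_\tau|k)\ge c\sqrt\tau e^{-Cz^2}$. Given ${\cal A}_\tau$, the remaining Brownian increments stay within $2\sqrt\tau$ with probability at least $3/4$. On that event, $X^*=\max_{s\le\tau}|X_s|$ satisfies
\[
X^*\le3\sqrt\tau+\Gamma(\tau)\big[a+\sqrt{6\Gamma(\tau)}+(6X^*)^{1/3}\big].
\]
Since $\Gamma(\tau)\le C\tau^{3/8}$, this implies $X^*\le C_1\sqrt\tau\,(1+z)$. Choose $\tau$ so that the right side equals $\epsilon$; this $\tau$ is small when $\epsilon$ is. Then $36\,\xi=z^4/[C_1(1+z)]$, and so $z^2\le1+C\xi^{2/3}$. We conclude that
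\[
\P(|h|\le\epsilon\,|\,k)\ge\frac{c\,\epsilon}{1+z}\,e^{-Cz^2}\ge c\,\epsilon\,e^{-C\xi^{2/3}}.
\]

\emph{Proof of Eq.~\eqref{main_tls}.} The stationary points $y_-<y_0<y_+$ of a double well are the roots of $y^3-a^2y-6h$. They satisfy $(y_+-y_-)^2=4a^2-3y_0^2$, with $y_0^2\le a^2/3$. The derivative of the splitting with respect to $|h|$ is $y_+-y_-$. Hence the splitting lies between $\sqrt3\,a|h|$ and $2a|h|$. The upper bound in Eq.~\eqref{main_field}, with $\epsilon=\Delta/(\sqrt3a)$, gives
\begin{equation}
{\cal N}(\Delta)\le C\int_0^\infty a\,\de a\;\frac\Delta a\,e^{-c(a^5/\Delta)^{2/3}}=C\Delta^{6/5}.
\label{count}
\end{equation}
For the lower bound, keep $a\in[\Delta^{1/5},2\Delta^{1/5}]$ and $|h|\le\Delta/(2a)$. These potentials have two wells for small $\Delta$, because $|h|\le\Delta^{4/5}\ll a^3$. The stiffnesses have measure of order $\Delta^{2/5}$. Since $\xi\asymp1$, the fields have probability of order $\Delta^{4/5}$. Thus ${\cal N}(\Delta)\ge c\Delta^{6/5}$.

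The integrand of Eq.~\eqref{count} also shows that all but an arbitrarily small fraction of these TLS have $a\asymp\Delta^{1/5}$.

\section{The range of validity of Eq.~\eqref{regime}}\label{app:range}

\emph{Near the transition.} The function $y'(h)$ decreases with $|h|$. Comparing with zero drift, Lemma~\ref{lem:basic}(d) gives
\begin{equation}
\Lambda\ge1-J^2\,\E\,y'\big(H+J\sqrt{q_d}\,Z\big)^2,
\end{equation}
where $Z$ is a standard Gaussian. By Eq.~\eqref{integrals}, the right side is continuous in $(J,H,q_d,\chi)$. On the $\omega^4$ line it is the replica symmetric replicon, which is positive. So $\Lambda>0$ just beyond that line, provided $q_d$ and $\chi$ are continuous across it.

\emph{At large field.} Here no continuity assumption is needed. Fix $\kappa_0\in(k_{\min},k_{\max})$ and set $J^2=\kappa_0(6H)^{2/3}/2$. We show that $\kappa\to\kappa_0$ and $\Lambda\to1$ as $H\to\infty$, for every solution.

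First, $\kappa\le J$. By concavity, $m'(\sigma,\cdot)\to y'$ locally uniformly away from zero. Fatou's lemma gives $\liminf_{\sigma\to0}Q'(\sigma)\ge1-\Lambda$, so $G\ge0$ forces $\Lambda\ge0$. Cauchy-Schwarz then gives $\kappa=J^2\E y'\le J$.

Second, $\Gamma(L)\le J$. We may assume that $S$ is not empty. Since $G'(L)=J^2\E M_L^2>0$ and $G\ge0$, the point $\tau_1=\max S$ is smaller than $L$. Differentiating the equation for $m$ and applying It\^o's formula shows that $m'(\tau,X_\tau)+\int_\tau^L\gamma m'^2\,\de s$ is a martingale. Using $m'\ge0$ and Eq.~\eqref{contact},
\[
J\ge J\sqrt{Q'(\tau_1)}\ge J^2\E\,m'(\tau_1,X_{\tau_1})\ge\int_0^{\tau_1}\gamma Q'\,\de s
=\int Q\,(-\de\gamma)=\int s\,(-\de\gamma)=\Gamma(L).
\]

It follows from Eq.~\eqref{process} that $\|X_0-H\|_2\le2J\sqrt{q_d}$. Multiplying $X_0=(k-\kappa)M_0+M_0^3/6$ by $M_0$ and averaging gives
\[
q_d^2/6\le H\sqrt{q_d}+3Jq_d .
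\]
Hence $q_d=O(H^{2/3})$, $L=O(H^{4/3})$ and $X_0/H\to1$ in $L^2$. Since $k-\kappa=O(H^{1/3})$, we find $(6H)^{2/3}y'(X_0)\to2$ in probability.

On $|X_0|\ge H/2$, Eq.~\eqref{single} gives $y'\le CH^{-2/3}$. The region $|X_0|<H/2$ contributes at most $CH^{1/3}e^{-cH^{2/3}}$ to $\E y'^2$, by comparison with zero drift and Eq.~\eqref{integrals}. Therefore $(6H)^{2/3}\chi\to2$ and $1-\Lambda=O(H^{-2/3})$, as claimed.

\begin{thebibliography}{99}
\bibitem{LDB16} E. Lerner, G. D\"uring and E. Bouchbinder, Phys. Rev. Lett. {\bf 117}, 035501 (2016).
\bibitem{ZP71} R. C. Zeller and R. O. Pohl, Phys. Rev. B {\bf 4}, 2029 (1971).
\bibitem{AHV72} P. W. Anderson, B. I. Halperin and C. M. Varma, Philos. Mag. {\bf 25}, 1 (1972).
\bibitem{MW15} M. M\"uller and M. Wyart, Annu. Rev. Condens. Matter Phys. {\bf 6}, 177 (2015).
\bibitem{Rainone21} C. Rainone, P. Urbani, F. Zamponi, E. Lerner and E. Bouchbinder, SciPost Phys. Core {\bf 4}, 008 (2021).
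\bibitem{BLRUZ21} E. Bouchbinder, E. Lerner, C. Rainone, P. Urbani and F. Zamponi, Phys. Rev. B {\bf 103}, 174202 (2021).
\bibitem{KH97} R. K\"uhn and U. Horstmann, Phys. Rev. Lett. {\bf 78}, 4067 (1997).
\bibitem{GPS03} V. L. Gurevich, D. A. Parshin and H. R. Schober, Phys. Rev. B {\bf 67}, 094203 (2003).
\bibitem{FU21} G. Folena and P. Urbani, \emph{Marginal stability of soft anharmonic mean field spin glasses}, arXiv:2106.16221.
\bibitem{SD84} H.-J. Sommers and W. Dupont, J. Phys. C {\bf 17}, 5785 (1984).
\bibitem{Pankov06} S. Pankov, Phys. Rev. Lett. {\bf 96}, 197204 (2006).
\bibitem{Urbani22} P. Urbani, arXiv:2203.01899.
\bibitem{Maimbourg24} T. Maimbourg, arXiv:2403.12740.
\bibitem{SLB26} M. Suda, E. Lerner and E. Bouchbinder, arXiv:2610.09619.
\bibitem{PLD26} T. Pettinari, E. Lerner and G. D\"uring, arXiv:2611.27564.
\bibitem{MPV87} M. M\'ezard, G. Parisi and M. A. Virasoro, \emph{Spin Glass Theory and Beyond} (World Scientific, 1987).
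\bibitem{JS17} A. Jagannath and S. Sen, arXiv:1707.09042.
\bibitem{CP17} W.-K. Chen and D. Panchenko, arXiv:1709.03468.
\bibitem{ACZ20} A. Auffinger, W.-K. Chen and Q. Zeng, Commun. Pure Appl. Math. {\bf 73}, 921 (2020).
\bibitem{Chen26} H.-B. Chen, arXiv:2607.18032.
\bibitem{SS13} M. Schechter and P. C. E. Stamp, Phys. Rev. B {\bf 88}, 174202 (2013).
\bibitem{CGBS13} A. Churkin, I. Gabdank, A. Burin and M. Schechter, arXiv:1307.0868.
\bibitem{PP79} R. G. Palmer and C. M. Pond, J. Phys. F {\bf 9}, 1451 (1979).
\bibitem{AC15} A. Auffinger and W.-K. Chen, Commun. Math. Phys. {\bf 335}, 1429 (2015).
\bibitem{AC17} A. Auffinger and W.-K. Chen, Ann. Probab. {\bf 45}, 4617 (2017).
\end{thebibliography}

\end{document}
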